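\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ini}{\mathrm{in}_<}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sm}{\setminus}

\title[Strong unmixedness and shellability]{Strong unmixedness and shellability of Cohen-Macaulay binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the binomial edge ideal $J_G$ of every accessible graph $G$ is strongly unmixed, answering a question of Bolognini, Macchia and Strazzanti. We also prove that, for every monomial order, the simplicial complex of the initial ideal of such a $J_G$ is shellable. Each result strengthens the recent theorem that these ideals are Cohen-Macaulay. Finally, we show that deciding whether a binomial edge ideal is Cohen-Macaulay is coNP-complete.
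\end{abstract}

\maketitle

\section*{Introduction}

The binomial edge ideal $J_G\subseteq S$ of a graph $G$ goes back to \cite{HHHKR} and \cite{Oh}. How to read the Cohen-Macaulayness of $S/J_G$ from $G$ has been a central question since the early papers \cite{EHH} and \cite{RR}. In \cite{BMS}, Bolognini, Macchia and Strazzanti placed this property between two combinatorial conditions. The main theorem of Lerda, Mascia, Rinaldo and Romeo \cite{LMRR} added Serre's condition to the picture:
\[
J_G \text{ strongly unmixed} \Rightarrow S/J_G \text{ Cohen-Macaulay} \Rightarrow S/J_G \text{ is } (S_2) \Rightarrow G \text{ accessible}.
\]
A computation in \cite{LMRR} shows that the four conditions agree on graphs with at most 12 vertices.

The last implication was reversed in \cite{BMRS2}, and the middle one very recently in \cite{BMS2}. The proof in \cite{BMS2} rests on a formula for the projective dimension, and it leaves the converse of the first implication open. That converse amounts to \cite[Question 5.17]{BMS}, which asks whether every connected non-complete accessible graph has a cutpoint $v$ with $J_{G\sm\{v\}}$ unmixed. It is known for chordal and for traceable graphs \cite{BMS}, for further families \cite{LMRR,SS,BMRS1}, and for graphs with at most 15 vertices \cite{BMRS1}.

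Let $\Delta_<$ be the simplicial complex of $\ini(J_G)$, described in \cite{LMRR}. We prove that, for every graph $G$ and every monomial order $<$,
\[
G \text{ accessible} \implies J_G \text{ strongly unmixed and } \Delta_< \text{ shellable}.
\]
Hence all the conditions above are equivalent, with no restriction on $G$ (Theorem \ref{theo:main}). We do not use \cite{BMS2}, so we also obtain a combinatorial proof of its main theorem.

Section \ref{sec:sep} is devoted to our main tool, the minimal separators of an accessible graph. In Section \ref{sec:blocks}, we apply them to one block at a time, a strategy that comes from \cite{BMS,LMRR,SS,BMRS1}. We find the required cutpoint (Theorem \ref{theo:cutpoint}) and deduce strong unmixedness (Theorem \ref{theo:su}). In Section \ref{sec:shell}, we shell $\Delta_<$. We also show that the complex of the multigraded generic initial ideal is vertex decomposable (Proposition \ref{prop:gin}). Shellability of the latter complex was proposed in \cite{BMRS2} as a route to Cohen-Macaulayness.

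Accessibility and strong unmixedness both involve exponentially many checks, and one would like an efficient criterion. In the last section, we prove that there is none unless $\mathrm{P}=\mathrm{NP}$ (Theorem \ref{theo:conp}).

\section{Preliminaries}

This section fixes the notation and states the known results that we need.

Graphs are finite and simple, and we identify a set of vertices with the subgraph it induces. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$. We say that the vertices of $N(A)$ \emph{touch} $A$. A vertex $v$ \emph{dominates} a vertex $u\neq v$ if $N[u]\subseteq N[v]$. A vertex $v$ is \emph{free} if $N(v)$ is a clique. The graph $G_v$ is obtained from $G$ by making $N(v)$ a clique. The vertex $v$ and all the free vertices of $G$ are free in $G_v$.

Let $c(T)$ be the number of components of $G\sm T$. The set $T$ is a \emph{cutset} if each of its vertices touches at least two components of $G\sm T$. A vertex $v$ is a \emph{cutpoint} if $\{v\}$ is a cutset. A \emph{block} of $G$ is a maximal connected induced subgraph that has no cutpoint of its own. For a block $B$ containing $v$, we write $N_B(v)=N(v)\cap V(B)$.

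Let $V(G)=[n]$, let $\mathbb K$ be a field and let $S=\mathbb K[x_1,\dots,x_n,y_1,\dots,y_n]$. The ideal $J_G$ is generated by the binomials $f_{ij}=x_iy_j-x_jy_i$ with $\{i,j\}\in E(G)$. It is unmixed if and only if $c(T)=|T|+c(\emptyset)$ for all cutsets $T$ \cite[Lemma 2.5]{RR}.

\begin{definition}[\cite{BMS}]
The graph $G$ is \emph{accessible} if $J_G$ is unmixed and every non-empty cutset $T$ has a vertex $t$ such that $T\sm\{t\}$ is a cutset. The ideal $J_G$ is \emph{strongly unmixed} if all components of $G$ are complete, or if $J_G$ is unmixed and, for some cutpoint $v$, the ideals $J_{G\sm\{v\}}$, $J_{G_v}$ and $J_{G_v\sm\{v\}}$ are strongly unmixed.
\end{definition}

\begin{lemma}[{\cite[Lemma 3.1]{BMRS1}}]\label{lem:count}
Let $G$ be connected with $J_G$ unmixed. Then $c(T)\le |T|+1$ for every $T\subseteq V(G)$, with equality if and only if $T$ is a cutset.
\end{lemma}

In such a graph, a cutpoint $v$ lies in exactly two blocks. If $B$ is one of them, we say that $v$ is \emph{obstructed in $B$} when $N_B(v)$ is contained in a cutset of $G\sm\{v\}$.

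\begin{proposition}[{\cite[Remark 2.4, Lemma 4.5, Proposition 5.2, Corollary 5.16]{BMS}}]\label{prop:known}
A graph is accessible if and only if its components are. Let $G$ be connected and accessible.
\begin{enumerate}
\item The graph $G_v$ is accessible for every vertex $v$.
\item For a cutpoint $v$, the ideal $J_{G\sm\{v\}}$ is unmixed if and only if $v$ is obstructed in neither of its blocks. In this case $G\sm\{v\}$ and $G_v\sm\{v\}$ are accessible.
\end{enumerate}
\end{proposition}

For finite sets $R\subseteq F$, let $[R,F]=\{\sigma \mid R\subseteq\sigma\subseteq F\}$. We call a family of sets \emph{$d$-shellable} if it is a disjoint union of $m\ge0$ intervals $[R_1,F_1],\dots,[R_m,F_m]$ such that $|F_i|=d$ for all $i$, and $R_i\subseteq F_j$ implies $i\le j$. A simplicial complex is $d$-shellable exactly when it is shellable and pure of dimension $d-1$ \cite[Proposition 2.5]{BW}. If $\FF$ is $d$-shellable and its members are disjoint from $F$, then
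\[
[R,F]*\FF=\{\rho\cup\sigma\mid \rho\in[R,F],\ \sigma\in\FF\}
\]
is $(|F|+d)$-shellable.

\section{Minimal separators of accessible graphs}\label{sec:sep}

In this section $G$ is a connected accessible graph. We show that each minimal separator of $G$ has a distinguished vertex, which controls the neighborhoods of the others.

A component $C$ of $G\sm T$ is \emph{full} if $N(C)=T$. The set $T$ is a \emph{minimal separator} if $G\sm T$ has at least two full components. Such a set is a non-empty cutset. We will often use the following standard fact. If $K$ is non-empty and connected and $D$ is a component of $G\sm N[K]$, then $N(D)\subseteq N(K)$ is a minimal separator, and both $D$ and the component containing $K$ are full.

The first lemma is analogous to the triangular labelling of Cohen-Macaulay bipartite graphs in \cite{HH}.

\begin{lemma}\label{lem:top}
Let $T$ be a minimal separator with full components $C\neq D$. One can write $T=\{t_1,\dots,t_k\}$ and list the components of $G\sm T$ as $C,E_1,\dots,E_k$, with $E_k=D$, so that
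\[
t_i\in N(E_i)\subseteq\{t_1,\dots,t_i\}\qquad\text{for } i=1,\dots,k.
\]
\end{lemma}

\begin{proof}
By accessibility, we can order $T$ so that each $T_i=\{t_1,\dots,t_i\}$ is a cutset. Let $i<k$. The set $C\cup D\cup(T\sm T_i)$ is connected, so $t_i$ touches a component $E_i$ of $G\sm T_i$ disjoint from it. Then $E_i$ is a component of $G\sm T$, and $t_i\in N(E_i)\subseteq T_i$. Hence $C,E_1,\dots,E_k$ are distinct. There are no other components, since $c(T)=k+1$.
\end{proof}

Thus $t_k$ touches only $C$ and $D$, while every other vertex of $T$ touches at least three components of $G\sm T$. We call $t_k$ the \emph{top} of $T$.

\begin{lemma}\label{lem:slide}
Let $T$ be a minimal separator with full components $C,D$ and top $z$, and let $b\in D$ be adjacent to $z$. Let $K$ be the component of $G\sm N[b]$ containing $C$, and let $D'$ be the component of $G\sm N(K)$ containing $b$. Then:
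\begin{enumerate}
\item every $s\in T$ with a neighbor in $D\sm N[b]$ is adjacent to $b$;
\item $D'\subseteq D$, and $D'$ contains all the neighbors of $z$ in $D\sm N[b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T'=N(K)$ and $T_b=T\cap N(b)$. Then $T\sm T_b\subseteq K$, and $T'=T_b\cup R$ for some $R\subseteq D$. Let $m$ be the number of components of $D\sm R$. Since $c(T\cup R)=|T|+m$, Lemma \ref{lem:count} gives $m\le|R|+1$.

A component of $G\sm T'$ other than $K$ is disjoint from $T\cup C$. So it is either a component of $D\sm R$, or one of the sets $E_i$, $i<k$, of Lemma \ref{lem:top}. In the latter case $t_i\in T_b\sm\{z\}$. Therefore
\[
|T'|+1=c(T')\le 1+(|T_b|-1)+m\le |T'|+1,
\]
and equality holds throughout. In particular, every component of $D\sm R$, and every $E_i$ with $t_i\in T_b\sm\{z\}$, is a component of $G\sm T'$ other than $K$. Hence $K\cap D=\emptyset$ and $D'\subseteq D$. If $s\in T$ is not adjacent to $b$, then $s$ and all its neighbors outside $N[b]$ lie in $K$. This proves (1).

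Since $m=|R|+1$, the set $T\cup R$ is a cutset. So each vertex of $R$ touches two components of $D\sm R$, besides $K$. Each $t_i\in T_b\sm\{z\}$ touches $E_i$, $K$ and $D'$. It follows that the top of $T'$ is $z$, so $z$ touches only $K$ and $D'$. A neighbor of $z$ in $D\sm N[b]$ lies neither in $T'$ nor in $K$, and (2) follows.
\end{proof}

\begin{lemma}\label{lem:climb}
Let $K$ be non-empty and connected, and let $D_1\ne D_2$ be components of $G\sm N[K]$. If $b\in D_2$ is adjacent to the top of $N(D_1)$, then $N(D_1)\subseteq N(b)$ and $N(D_1)\subsetneq N(D_2)$.
\end{lemma}

\begin{proof}
Let $C$ be the full component of $G\sm N(D_1)$ containing $K$. The top touches only $C$ and $D_1$, so $b\in C$. Each vertex of $N(D_1)$ has a neighbor in $K\subseteq C\sm N[b]$, so it is adjacent to $b$ by Lemma \ref{lem:slide}(1). Thus $N(D_1)\subseteq N(D_2)$. Equality would make $D_2$ a component of $G\sm N(D_1)$. Then $D_2=C$, although $D_2$ is disjoint from $K$.
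\end{proof}

\section{Blocks of accessible graphs and strong unmixedness}\label{sec:blocks}

We now look for a cutpoint that is obstructed in neither of its blocks. The main step is Proposition \ref{prop:block}, which concerns a single block. Up to and including that proposition, we work in the following setting.

\begin{setup}
Let $G$ be a connected non-complete accessible graph and let $B$ be a block of $G$. Let $W$ be the set of cutpoints of $G$ lying in $B$, and let $X=V(B)\sm W$. For $w\in W$, let $Y_w$ be the component of $G\sm\{w\}$ disjoint from $B$. ``Obstructed'' means obstructed in $B$.
\end{setup}

All neighbors of a vertex of $X$ lie in $B$. Moreover, if $w\in W$ and $D\not\subseteq Y_w$ is a component of $G\sm N[w]$, then $N(D)\subseteq N_B(w)$.

The count in the next lemma also appears in the proof of \cite[Theorem 3.3]{BMRS1}.

\begin{lemma}\label{lem:clique}
If $w\in W$ is obstructed, then $N(w)\cap Y_w$ is a clique.
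\end{lemma}

\begin{proof}
Let $H$ be the component of $G\sm\{w\}$ other than $Y_w$. Some cutset $T_1$ of $H$ contains $N_B(w)$. It is also a cutset of $G$, and $Y_w\cup\{w\}$ is a component of $G\sm T_1$. So $H\sm T_1$ has $|T_1|$ components.

Suppose that $a,b\in N(w)\cap Y_w$ are distinct and non-adjacent. Let $T_2=N(A)$, where $A$ is the component of $G\sm N[a]$ containing $b$. Then $w\in T_2\subseteq Y_w\cup\{w\}$, both full components of $G\sm T_2$ lie in $Y_w$, and $Y_w\sm T_2$ has $|T_2|$ components. Hence $T_1\cup T_2$ is a cutset with $c(T_1\cup T_2)=|T_1\cup T_2|$, contradicting unmixedness.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $w\in W$ be obstructed and let $s\in N_B(w)$. Then some component $D$ of $G\sm N[w]$ contains two non-adjacent vertices that are both adjacent to $s$ and to the top of $N(D)$.
\end{lemma}

\begin{proof}
Let $T\supseteq N_B(w)$ be a cutset of $G\sm\{w\}$, and let $G'=G\sm(T\cup\{w\})$. Each vertex of $N_B(w)$ has neighbors in two components of $G'$, and these neighbors lie outside $N[w]$. Among the components $D$ of $G\sm N[w]$ such that $s$ has a neighbor $e\in D\sm T$, choose one with $N(D)$ maximal.

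The top of $N(D)$ has neighbors $a,b$ in different components of $G'$. By Lemma \ref{lem:climb} and the choice of $D$, both lie in $D$. We may assume that $e$ and $b$ lie in different components of $G'$, so that $e\notin N[b]$. Lemma \ref{lem:slide}(1) shows that $s$ is adjacent to $b$. Since $b\notin N[a]$, the same lemma shows that $s$ is adjacent to $a$.
\end{proof}

\begin{lemma}\label{lem:X}
Let $T\subseteq V(B)$ be a cutset of $G$ and let $A$ be a component of $G\sm T$.
\begin{enumerate}
\item If $A\cap X=\emptyset$, then $A\cap V(B)$ is a clique.
\item If $A\cap X\neq\emptyset$, then $A\cap X$ is connected, every vertex of $A\cap W$ has a neighbor in $A\cap X$, and $T\cup(A\cap W)$ is a cutset.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W'\subseteq A\cap W$ be such that $A'=(A\cap V(B))\sm W'$ is non-empty, and let $m$ be the number of components of $A'$. Each $w\in W'$ gives a new component $Y_w$, so $c(T\cup W')=|T|+|W'|+m$. By Lemma \ref{lem:count}, $A'$ is connected and $T\cup W'$ is a cutset. For (1), let $A'$ consist of two vertices. For (2), take $A'=A\cap X$, and then $A'=(A\cap X)\cup\{w\}$ with $w\in A\cap W$.
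\end{proof}

Taking $T=\emptyset$, we see that $B$ is complete if $X=\emptyset$. If $X\ne\emptyset$, then $X$ is connected and every vertex of $W$ touches $X$.

\begin{lemma}\label{lem:Xneighbor}
Let $T\subseteq V(B)$ be a minimal separator whose full components $A_1,A_2$ both meet $X$. Then every $s\in T$ has a neighbor in $(A_1\cup A_2)\cap X$.
\end{lemma}

\begin{proof}
By two applications of Lemma \ref{lem:X}(2), the set $T'=T\cup((A_1\cup A_2)\cap W)$ is a cutset. A vertex of $(A_1\cup A_2)\sm T'$ with a neighbor in $T$ belongs to $X$. This settles the case in which $s$ is the top of $T$, since $s$ has a neighbor outside $T'$.

Otherwise, choose a non-full component $E$ of $G\sm T$ with $s\in N(E)$ and $N(E)$ maximal. As $T'$ is a cutset, the top of $N(E)$ has a neighbor $b\notin T'\cup E$. We may assume $b\notin A_1$. By Lemma \ref{lem:climb} with $K=A_1$, the vertex $b$ is adjacent to $s$, and the maximality of $N(E)$ forces $b\in A_2$.
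\end{proof}

\begin{lemma}\label{lem:anchor}
Assume that $X\neq\emptyset$ and that $v\in W$ dominates no vertex of $X$. Then there are $q\in X$ and a non-empty set $L\subseteq V(B)\sm(N[v]\cup\{q\})$ such that, setting
\[
M=X\sm(L\cup\{q\})\quad\text{and}\quad W_L=\{w\in W\mid L\subseteq N(w)\},
\]
the following conditions hold:
\begin{enumerate}
\item no edge joins $L$ to $M$;
\item $W_L\ne\emptyset$;
\item if $b\in W$, if $T\subseteq N(b)$ is a minimal separator meeting $L$, and if $b$ has a neighbor in $(M\cup\{q\})\sm T$, then $b\in W_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis implies that $B$ is not a single edge, so $B$ is $2$-connected. Suppose that some $s\in V(B)\sm N[v]$ has exactly one neighbor $q$ in $X$. Then $s$ also has a neighbor in $W$, and $L=\{s\}$ satisfies (1)--(3). From now on, assume that there is no such $s$.

Call a pair $(q,L)$ \emph{pendant} if $q\in X$ and $L$ is a component of $X\sm\{q\}$ disjoint from $N[v]$. We first prove the following.

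\smallskip
\noindent$(\ast)$ \emph{Let $T$ be a minimal separator meeting $X$, with a full component $C$ containing $v$. Then there is a pendant pair $(q',L')$ with $L'\cap N[C]=\emptyset$.}
\smallskip

In the notation of Lemma \ref{lem:top}, let $i$ be the first index with $t_i\in X$. Then $N(E_i)\cap X=\{t_i\}$, and $E_i$ is disjoint from $N[C]\supseteq N[v]$. If $E_i\cap X$ were empty, a neighbor of $t_i$ in $E_i$ would be a vertex $s$ of the excluded kind. So $E_i$ contains a component of $X\sm\{t_i\}$, proving $(\ast)$.

The vertex $v$ has a neighbor in $X$. This neighbor is not dominated by $v$, so it touches a component $D$ of $G\sm N[v]$. By $(\ast)$ applied to $N(D)$, pendant pairs exist. Choose one, $(q,L)$, with $|L|$ minimum. Condition (1) is clear.

Deleting $(W\sm\{v\})\cup\{q\}$ from $G$ leaves at most $|W|+1$ components, and $|W|-1$ of them are sets $Y_w$. So $(X\sm\{q\})\cup\{v\}$ has exactly two components, namely $L$ and $M\cup\{v\}$. The vertex $q$ touches both, since $X\cup\{v\}$ is connected. Let $K$ be the component of $G\sm N[L]$ containing $M\cup\{v\}$. Then $q\in N(K)\subseteq N(L)\subseteq W\cup\{q\}$. We claim:

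\smallskip
\noindent$(\ast\ast)$ \emph{No minimal separator meeting $L$ has a full component containing $K$.}
\smallskip

Indeed, for such a component $C$, the set $N[C]$ would contain $M$, $q$ and a vertex of $L$. Then $(\ast)$ would give a pendant pair with $L'\subsetneq L$.

Next, $N(K)\cap W\subseteq W_L$. Otherwise, take $w\in N(K)\cap W$ and $u\in L\sm N(w)$, and let $D$ be the component of $G\sm N[K\cup\{w\}]$ containing $u$. Since $L$ is connected and contains a neighbor of $w$, the separator $N(D)$ meets $L$. This contradicts $(\ast\ast)$. As $B\sm\{q\}$ is connected, $N(K)\neq\{q\}$, and (2) follows.

Finally, let $b$ and $T$ be as in (3). Since $b$ touches $L$, we have $b\notin K$. If $b\in N(K)$, we are done. Otherwise $K$ is disjoint from $N(b)\supseteq T$, so the neighbor of $b$ given in (3) is $q$. Then $K\cup\{q,b\}$ is connected and disjoint from $T$. The component of $G\sm T$ containing it is full, against $(\ast\ast)$.
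\end{proof}

\begin{proposition}\label{prop:block}
Assume $X\ne\emptyset$ and let $v\in W$. If all the vertices of $W\sm\{v\}$ are obstructed, then $v$ dominates a vertex of $X$.
\end{proposition}

\begin{proof}
Suppose not, and take $q$, $L$, $M$, $W_L$ as in Lemma \ref{lem:anchor}. Since $L\cap N[v]=\emptyset$, every vertex of $W\cap N[L]$ is obstructed. Fix $s\in L$, and choose $w\in W_L$ maximizing
\[
\mu(w)=2\,|N(w)\cap M|+|N(w)\cap\{q\}|.
\]
We will find $b\in W_L$ with $\mu(b)>\mu(w)$.

Lemma \ref{lem:cover} gives a component $D$ of $G\sm N[w]$ and two non-adjacent vertices $a,b\in D$, both adjacent to $s$ and to the top of $N(D)$. They lie in $B$: otherwise $s\in W$ and $D\subseteq Y_s$, against Lemma \ref{lem:clique}. They are not in $L$, because $L\subseteq N(w)$. They are not in $M$, because they are adjacent to $s$. At most one of them is $q$, so we may assume $b\in W$.

Let $K$ be the component of $G\sm N[b]$ containing $w$, let $T=N(K)\subseteq N_B(b)$, and let $D'$ be the component of $G\sm T$ containing $b$. Note that $s\in T$. By Lemma \ref{lem:slide}(2), we have $a\in D'\subseteq D$. Hence, by Lemma \ref{lem:X}, $b$ has a neighbor $t\in D'\cap X$. Since $D$ is disjoint from $N(w)\supseteq L$, we have $t\notin N(w)$ and $D'\cap X\subseteq M\cup\{q\}$. Lemma \ref{lem:anchor}(3) now gives $b\in W_L$. In particular $L\subseteq N(w)\cap N(b)\subseteq T$.

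\smallskip
\emph{Claim 1: $D'$ meets $M$.} Otherwise $D'\cap X=\{q\}$ and $t=q$. Apply Lemma \ref{lem:cover} to $b$ and its neighbor $q$. We get a component $D''$ of $G\sm N[b]$ containing two non-adjacent neighbors of $q$. By Lemma \ref{lem:X}(1), applied to the cutset $N(D'')$, the set $D''$ meets $X$. But $D''\cup\{q\}$ is connected and disjoint from $T$, so $D''\subseteq D'\sm\{q\}$. This is a contradiction.

\smallskip
\emph{Claim 2: $K$ does not meet $M$.} Otherwise both $K$ and $D'$ meet $M$. By Lemma \ref{lem:Xneighbor}, $s$ has a neighbor in $(K\cup D')\cap X$. This neighbor lies neither in $M$ nor in $L$, so it is $q$. Write $\{K,D'\}=\{A_1,A_2\}$ with $q\in A_1$. Since $A_1\cap X$ is connected, $q$ has a neighbor $q'\in A_1\cap M$.

The connected set $A_2\cup\{s\}$ is disjoint from $N[q']$, so it lies in a component $A$ of $G\sm N[q']$. Apply Lemma \ref{lem:X}(2) to the cutset $N(A)\subseteq V(B)$. The set $A\cap X$ is connected, meets $M$ and avoids $q$, so it is contained in $M$. Moreover, $s$ belongs to $A\cap X$ or has a neighbor there. Both are impossible, since $s\in L$.

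\smallskip
By Claim 2, $N(w)\cap M\subseteq N(K)\subseteq N(b)$. In addition, $t\in M\cup\{q\}$ is adjacent to $b$ and not to $w$. Whether $t\in M$ or $t=q$, we get $\mu(b)>\mu(w)$, a contradiction.
\end{proof}

The first part of the next theorem answers \cite[Question 5.17]{BMS}. The second part will be used for shellability.

\begin{theorem}\label{theo:cutpoint}
Let $G$ be a connected non-complete accessible graph.
\begin{enumerate}
\item There is a cutpoint $v$ such that $J_{G\sm\{v\}}$ is unmixed.
\item There is a cutpoint $v$ that dominates some vertex, and such that either $J_{G\sm\{v\}}$ is unmixed or $N_B(v)$ is a clique for both blocks $B$ containing $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
If a cutpoint $v$ of $G$ lying in $B$ dominates a vertex $u$ of $B$, then $v$ is not obstructed in $B$. Indeed, $u$ and all its neighbors in $G\sm\{v\}$ lie in $N_B(v)$.

(1) We claim that each block $B$ contains a cutpoint that is not obstructed in $B$. Suppose not, and pick $v\in W$. If $X\neq\emptyset$, Proposition \ref{prop:block} contradicts the observation above. If $X=\emptyset$, then $B$ is complete. Take $s\in N_B(v)$. By Lemma \ref{lem:cover}, $s$ has two non-adjacent neighbors outside $N[v]$. These lie in $Y_s$, against Lemma \ref{lem:clique}.

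Choose such a cutpoint in each block. Every cutpoint lies in exactly two blocks, so blocks and cutpoints are the vertices and the edges of a tree. Hence some cutpoint is chosen twice, and Proposition \ref{prop:known}(2) applies to it. This last step is as in \cite[Proposition 6.1]{BMS}.

(2) Suppose that the statement fails. Let $w$ be a cutpoint with blocks $B$ and $B'$, and assume that $w$ dominates a vertex of $B'$. Then $w$ must be obstructed in $B$. By Lemma \ref{lem:clique}, $N_{B'}(w)$ is a clique, so $B$ is not complete.

In particular, no cutpoint dominates vertices in both of its blocks. So there are a cutpoint $v$ and a block $B\ni v$ in which $v$ dominates no vertex. Choose them so that the component of $G\sm\{v\}$ meeting $B$ is as small as possible. For $w\in W\sm\{v\}$, the set $Y_w$ is properly contained in this component, so $w$ dominates a vertex in its other block. Thus $w$ is obstructed in $B$, and $B$ is not complete. It follows that $X\neq\emptyset$, and this also holds if $W=\{v\}$. Now Proposition \ref{prop:block} gives a contradiction.
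\end{proof}

\begin{theorem}\label{theo:su}
If $G$ is an accessible graph, then $J_G$ is strongly unmixed.
\end{theorem}

\begin{proof}
We use induction on the number of non-free vertices. If all components of $G$ are complete, there is nothing to prove. Otherwise, apply Theorem \ref{theo:cutpoint}(1) to a non-complete component. By Proposition \ref{prop:known}, the resulting graphs $G\sm\{v\}$, $G_v$ and $G_v\sm\{v\}$ are accessible. Each has fewer non-free vertices than $G$.
\end{proof}

\section{Simplicial complex of binomial edge ideals and shellability}\label{sec:shell}

Here we shell the complex $\Delta_<$, whose Stanley--Reisner ideal is $\ini(J_G)$, for every accessible graph $G$.

\begin{remark}\label{rem:order}
It is enough to consider the lexicographic order with $x_1>\dots>x_n>y_1>\dots>y_n$, for an arbitrary labelling of $G$. Indeed, given any monomial order, the relation $x_iy_j>x_jy_i$ totally orders the vertices. Relabel them so that it reads $i<j$. The lexicographic Gr\"obner basis of $J_G$ consists of monomial multiples of binomials $f_{ij}$ \cite{HHHKR}, so its elements have the same initial terms in both orders. Thus one initial ideal contains the other. They have the same Hilbert function, so they are equal.
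\end{remark}

For a set of vertices $A$ and an integer $p$, put
\[
F_p(A)=\{x_i\mid i\in A,\ i\ge p\}\cup\{y_i\mid i\in A,\ i\le p\}.
\]
By \cite{LMRR}, the facets of $\Delta_<$ are the sets $\bigcup_A F_{p_A}(A)$, where $A$ runs over the components of $G\sm T$ for a cutset $T$, and $p_A\in A$. For the induction we need a larger class of families of sets.

\begin{definition}
A \emph{pinning} of a graph $G$ with $V(G)\subseteq[n]$ consists of a partition $V(G)=P\sqcup Q$ and a map $\theta\colon P\to[n]\sm Q$. We say that $i\in P$ is \emph{pinned at} $\theta(i)$.

A set $\sigma\subseteq\{x_i,y_i\mid i\in Q\}$ \emph{involves} $i$ if it contains $x_i$ or $y_i$. Let $G[\sigma]$ be the subgraph induced by $P$ and the vertices that $\sigma$ involves. For $A\subseteq V(G)$, let $I_\sigma(A)$ be the closed interval of real numbers $r$ such that, for all $i\in A$,
\[
r\le i\ \text{ if } x_i\in\sigma,\qquad r\ge i\ \text{ if } y_i\in\sigma,\qquad r=\theta(i)\ \text{ if } i\in P.
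\]
We denote by $\FF(G,\theta)$ the family of all $\sigma$ such that:
\begin{enumerate}
\item[(F1)] $I_\sigma(A)\neq\emptyset$ for every component $A$ of $G[\sigma]$;
\item[(F2)] vertices pinned at the same value lie in the same component of $G[\sigma]$.
\end{enumerate}
Finally, we set $d(G,\theta)=|Q|+c(\emptyset)-|\theta(P)|$.
\end{definition}

\begin{remark}\label{rem:nopins}
If $P=\emptyset$, then $\FF(G,\theta)=\Delta_<$. Every face of $\Delta_<$ clearly satisfies (F1). Conversely, let $\sigma$ be maximal with (F1). For each component $A$ of $G[\sigma]$, the interval $I_\sigma(A)$ has an endpoint $p_A\in A$, and maximality gives $\sigma=\bigcup_AF_{p_A}(A)$. Each vertex outside $G[\sigma]$ touches two components, since otherwise one of its variables could be added to $\sigma$. So $\sigma$ is a facet of $\Delta_<$.
\end{remark}

\begin{proposition}\label{prop:shell}
If $G$ is accessible, then $\FF(G,\theta)$ is $d(G,\theta)$-shellable for every pinning $\theta$.
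\end{proposition}

\begin{proof}
Write $\FF=\FF(G,\theta)$ and $d=d(G,\theta)$. We use induction on $|Q|$. If $Q=\emptyset$, then either $\FF$ is empty, or $\FF=\{\emptyset\}$ and $d=0$. So let $Q\ne\emptyset$. For $i\in P$, replacing $G$ by the accessible graph $G_i$ changes neither $\FF$ nor $d$. Hence we may assume that all pinned vertices are free.

We first describe a way of slicing a subfamily $\GG\subseteq\FF$. Fix $p_0\in Q\cup\theta(P)$ and a set of vertices $Z$ that meets at most one component of $G[\sigma]$ for each $\sigma\in\GG$. Call this component $C_\sigma$, and put $C_\sigma=\emptyset$ if there is none. Let $\GG_p$ consist of those $\sigma\in\GG$ for which $p$ is the point of $I_\sigma(C_\sigma)$ nearest to $p_0$. When $\sigma$ grows, the interval shrinks, so this point either stays fixed or moves farther from $p_0$. Listing the slices $\GG_p$ by increasing $|p-p_0|$, we see that $\GG$ is $d$-shellable if all its slices are.

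Put $R_p=\{y_p\}$ if $p\in Q$ and $p>p_0$, put $R_p=\{x_p\}$ if $p\in Q$ and $p<p_0$, and put $R_p=\emptyset$ otherwise. A set $\sigma\in\GG$ lies in $\GG_p$ exactly when $p\in I_\sigma(C_\sigma)$ and one of the following holds:
\begin{enumerate}
\item[(a)] $p=p_0$;
\item[(b)] $C_\sigma$ contains a vertex pinned at $p$;
\item[(c)] $p\in C_\sigma\cap Q$ and $R_p\subseteq\sigma$.
\end{enumerate}
We consider only non-empty slices, so $p\in Q\cup\theta(P)$. In each case below we specify a non-empty set $A_0\subseteq Q$. We put $A=A_0\cup(\{p\}\cap Q)$, and extend $\theta$ to a pinning $\theta'$ by pinning all of $A$ at $p$. If $p\in Q$, then $|F_p(A)|=|A|+1$ and $\theta'$ has one more value than $\theta$. Otherwise $|F_p(A)|=|A|$ and there is no new value. In either case,
\begin{equation}\label{eq:dim}
|F_p(A)|+d(G,\theta')=d.
\end{equation}

\smallskip
\emph{Case 1: some $u\in Q$ is free.} Slice $\GG=\FF$ with $Z=N[u]$, $p_0=u$ and $A_0=\{u\}$. Adding or removing $u$ does not affect which of the other vertices of an induced subgraph are connected. Hence
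\[
\GG_p=[R_p,F_p(A)]*\FF(G,\theta').
\]
Indeed, (F1) for $\theta'$ accounts for the condition $p\in I_\sigma(C_\sigma)$, and (F2) for $\theta'$ says that the vertex required in (b) or (c) lies in $C_\sigma$. We conclude by induction and \eqref{eq:dim}.

\smallskip
If Case 1 does not occur, then $G$ has a non-complete component. Theorem \ref{theo:cutpoint}(2) gives a cutpoint $v$, necessarily in $Q$, that dominates a vertex $u$. By Proposition \ref{prop:known}, one of the next two cases occurs.

\smallskip
\emph{Case 2: $G\sm\{v\}$ is accessible.} The members of $\FF$ not involving $v$ form the family $\FF(G\sm\{v\},\theta)$. Since $G\sm\{v\}$ has one more component than $G$, this family is $d$-shellable by induction. We list its intervals first.

Let $\GG$ consist of the members involving $v$, and take $Z=\{v\}$. If $u\in Q$, take $p_0=u$ and $A_0=\{u,v\}$. If $u\in P$, take $p_0=\theta(u)$ and $A_0=\{v\}$. As long as $v$ is present, $u$ has no effect on the connections between other vertices. So, as in Case 1,
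\[
\GG_p=[R,F_p(A)]*\FF(G,\theta'),
\]
where $R=R_p$ if $p=v$, and $R=R_p\cup F_p(\{v\})$ otherwise. Again we conclude by induction and \eqref{eq:dim}.

\smallskip
\emph{Case 3: the neighbors of $v$ in its two blocks form cliques $Z_1\ni u$ and $Z_2$.} Then $N[u]=Z_1\cup\{v\}$, so $u$ is free, and hence pinned. Suppose first that $v$ separates two vertices pinned at the same value. Then every member of $\FF$ involves $v$, and the second paragraph of Case 2 applies to all of $\FF$. So we may assume that removing $v$ from $G[\sigma]$ never destroys (F2).

Slice $\GG=\FF$ with $Z=Z_2$, $p_0=\theta(u)$ and $A_0=\{v\}$. The slice $\GG_{p_0}$ consists of those $\sigma\in\FF$ for which $\sigma\cup F_{p_0}(\{v\})\in\FF$. Thus
\[
\GG_{p_0}=[\emptyset,F_{p_0}(\{v\})]*\FF(G,\theta'),
\]
which is $d$-shellable as before.

Let $G'$ be obtained from $G$ by deleting the edges from $v$ to $Z_1$. We check that $G'$ is accessible. The component $H$ of $G$ containing $v$ splits into $H_1\ni u$ and $H_2\ni v$, in which $u$ and $v$ are free. The cutsets of $H_i$ are exactly the cutsets of $H$ contained in $H_i\sm\{v\}$, and they leave the same number of components in $H_i$ as in $H$. So $H_1$ and $H_2$ are accessible.

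Let $p\neq p_0$. No $\sigma\in\GG_p$ involves $v$, since otherwise $C_\sigma$ would be empty or would contain $u$. In particular $p\ne v$. In $G'$ the vertex $v$ is free with neighborhood $Z$, so the argument of Case 1 gives
\[
\GG_p=[R_p,F_p(A\sm\{v\})]*\FF(G',\theta').
\]
Here $|F_p(A\sm\{v\})|=|F_p(A)|-1$ and $d(G',\theta')=d(G,\theta')+1$. By induction and \eqref{eq:dim}, $\GG_p$ is $d$-shellable.
\end{proof}

\begin{theorem}\label{theo:main}
For every graph $G$ and every field $\mathbb K$, the following are equivalent:
\begin{enumerate}
\item $J_G$ is strongly unmixed;
\item $\Delta_<$ is pure and shellable for every monomial order $<$;
\item $S/J_G$ is Cohen-Macaulay;
\item $S/J_G$ satisfies $(S_2)$;
\item $G$ is accessible.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{theo:su} is $(5)\Rightarrow(1)$, and \cite[Theorem 5.11]{BMS} is $(1)\Rightarrow(3)$.

Proposition \ref{prop:shell} and Remarks \ref{rem:order} and \ref{rem:nopins} give $(5)\Rightarrow(2)$. Pure shellable complexes are Cohen-Macaulay, and this property passes from $S/\ini(J_G)$ to $S/J_G$. Hence $(2)\Rightarrow(3)$.

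The implication $(3)\Rightarrow(4)$ always holds, and $(4)\Rightarrow(5)$ is \cite[Theorem 2]{LMRR}.
\end{proof}

We can say more about the complex $\Delta_G$ of the $\mathbb Z^n$-graded generic initial ideal of $J_G$, which was computed in \cite{CDG}. By \cite[Lemma 2.1]{BMRS2}, a facet of $\Delta_G$ consists of all $y_i$ with $i$ outside a cutset $T$, together with one $x_j$ from each component of $G\sm T$. Arguing as in Remark \ref{rem:nopins}, we see that $\sigma\in\Delta_G$ if and only if each component of $G[\sigma]$ contains at most one $j$ with $x_j\in\sigma$.

A pure complex is \emph{vertex decomposable} if it is a simplex, or if the link and the deletion of some vertex are pure and vertex decomposable. This property implies shellability, and it is preserved by links and joins \cite{PB}.

\begin{proposition}\label{prop:gin}
If $G$ is accessible, then $\Delta_G$ is vertex decomposable.
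\end{proposition}

\begin{proof}
All facets have size $d=|V(G)|+c(\emptyset)$. We use induction on the number of non-free vertices. If all components of $G$ are complete, then $\Delta_G$ is a join of a simplex and of $0$-dimensional complexes. Otherwise, take $v$ as in the proof of Theorem \ref{theo:su}.

The link of $x_v$ in $\Delta_G$ equals its link in $\Delta_{G_v}$, so it is vertex decomposable. Let $\Gamma$ be the deletion of $x_v$. In $\Gamma$, the link of $y_v$ is $\Delta_{G_v\sm\{v\}}$ and the deletion of $y_v$ is $\Delta_{G\sm\{v\}}$. These complexes are vertex decomposable by induction, with facets of size $d-1$ and $d$ respectively. Hence $\Gamma$ is pure and vertex decomposable, and so is $\Delta_G$.
\end{proof}

\section{Computational complexity}

We close by determining how hard it is to test the conditions of Theorem \ref{theo:main}.

\begin{setup}
Let $\Phi$ be a Boolean formula in conjunctive normal form, in variables $\xi_1,\dots,\xi_r$ with $r\ge1$. We define a connected graph $G_\Phi$ as follows.
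\begin{enumerate}
\item Each of the $2r$ literals $\ell$ gives a pair $P_\ell$ of non-adjacent vertices. Both vertices of $P_{\xi_j}$ are joined to both vertices of $P_{\neg\xi_j}$.
\item Each variable $\xi_j$ gives two adjacent vertices $u_j,t_j$, both joined to all of $P_{\xi_j}\cup P_{\neg\xi_j}$. We put $D_j=P_{\xi_j}\cup P_{\neg\xi_j}\cup\{t_j\}$.
\item Each clause gives a vertex, joined to both vertices of $P_\ell$ for every literal $\ell$ of the clause. The clause vertices and $u_1,\dots,u_r$ together form a clique $Z$.
\item A new leaf is attached to each clause vertex and to each vertex of each $P_\ell$.
\end{enumerate}
\end{setup}

\begin{proposition}\label{prop:sat}
If $\Phi$ is satisfiable, then $J_{G_\Phi}$ is not unmixed. If $\Phi$ is not satisfiable, then $G_\Phi$ is accessible.
\end{proposition}

\begin{proof}
Let $T$ be a cutset. It contains no leaf. Let $m_j$ be the number of components of $G_\Phi\sm T$ that meet $D_j$ but not $Z$. For each $j$ there are three possibilities.
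\begin{enumerate}
\item[(i)] $u_j\notin T$. Then $t_j\notin T$, since $u_j$ dominates $t_j$, and $m_j=0$.
\item[(ii)] $u_j\in T$ and $t_j\notin T$. The neighbors of $u_j$ outside $T$ form the connected sets $Z\sm T$ and $D_j\sm T$. These must be non-empty and lie in different components. So $m_j=1$.
\item[(iii)] $u_j,t_j\in T$. Since $t_j$ touches two components, $D_j\sm T=P_\ell$ for some $\ell\in\{\xi_j,\neg\xi_j\}$, and the two vertices of $P_\ell$ lie in different components. Apart from their leaves they have the same neighbors, which must then lie in $T$. So $m_j=2$.
\end{enumerate}
In all cases $m_j=|T\cap\{u_j,t_j\}|$. Each remaining vertex of $T$ isolates its leaf. Hence $c(T)=|T|+1$ if $Z\not\subseteq T$, and $c(T)=|T|$ if $Z\subseteq T$.

If $Z\subseteq T$, then (iii) holds for every $j$ and selects a literal $\ell_j$. Each clause vertex touches a component other than its leaf, so each clause contains some $\ell_j$. Thus $\Phi$ is satisfiable. Conversely, given a satisfying assignment, the union of $Z$, $\{t_1,\dots,t_r\}$ and the pairs $P_\ell$ with $\ell$ false is a cutset. So $J_{G_\Phi}$ is unmixed if and only if $\Phi$ is not satisfiable.

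Assume that this is the case, and let $T$ be a non-empty cutset. By Lemma \ref{lem:count}, it suffices to find a vertex of $T$ that touches exactly two components. If $T$ contains some $t_j$, this vertex works by (iii). If $T$ contains no $t_j$ but some $u_j$, this vertex works by (ii). Otherwise, all non-leaf vertices outside $T$ lie in one component, and any vertex of $T$ works.
\end{proof}

\begin{theorem}\label{theo:conp}
Deciding whether a given graph satisfies the conditions of Theorem \ref{theo:main} is coNP-complete. The same holds for deciding whether $J_G$ is unmixed.
\end{theorem}

\begin{proof}
The failure of accessibility, or of unmixedness, is certified by a single cutset, which can be checked in polynomial time. So both problems are in coNP. The graph $G_\Phi$ can be built in polynomial time, and satisfiability is NP-complete \cite{Co}. Hardness now follows from Proposition \ref{prop:sat}.
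\end{proof}

The proof of Proposition \ref{prop:shell} does not produce a vertex decomposition of $\Delta_<$. In view of Proposition \ref{prop:gin}, we leave the following question open.

\begin{question}
Is $\Delta_<$ vertex decomposable for every accessible graph and every monomial order?
\end{question}

\end{document}
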